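\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=3cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}

\title[Global flexibility of eigenfunctions]{Global flexibility of Laplace--Beltrami eigenfunctions and a converse to Courant's theorem}
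\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine which smooth functions on a closed manifold of dimension at least two are Laplace--Beltrami eigenfunctions of some metric, and where in the spectrum they can occur. For functions without zeros of order three or more, the only obstruction is a sign condition on the Hessian at each critical point. If the first Betti number vanishes, such a function with regular zero set is a $k$-th eigenfunction if and only if it has at most $k+1$ nodal domains. On an arbitrary manifold, we compute the lowest possible position of a Morse function with distinct nonzero critical values from its Reeb graph. Courant's bound turns out to be the only further restriction on the topological type of the function, but not on the function itself.
\end{abstract}
\maketitle

Eigenfunctions of the Laplace--Beltrami operator obey two classical restrictions which do not depend on the metric. The maximum principle forbids negative local maxima and positive local minima, and Courant's theorem \cite{CH} bounds the number of nodal domains in terms of the position of the eigenvalue. In other respects they appear to be very free. Uhlenbeck \cite{Uhlenbeck} showed that for a generic metric they are Morse and transverse to zero. Recently Agrachev, Da Ponte, Lerario and Testa \cite{ADLT} proved that the map sending a metric to its $k$-th eigenfunction is open on an open dense set of metrics, so that eigenfunctions inherit all generic properties of smooth functions. This is a perturbative statement, which starts from a function already known to be an eigenfunction, and its authors point out that the image of the map is not dense. The purpose of the present paper is to determine that image.

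Let $M$ be a compact connected smooth manifold without boundary, of dimension $n\ge2$. We write $0=\lambda_0(g)<\lambda_1(g)\le\cdots$ for the eigenvalues of $-\Delta_g$. A \emph{$k$-th eigenfunction}, $k\ge1$, is a nonzero solution of $\Delta_gu=-\lambda_k(g)u$, and an \emph{eigenfunction} is a $k$-th eigenfunction for some $k\ge1$. All functions and metrics are smooth unless stated otherwise. At a critical point the Hessian is intrinsically defined, and the equation prescribes the sign of its trace. This leads to the following condition on $u$:
\begin{equation}\tag{H}\label{H}
\text{at each critical point $p$,\quad $\Hess_pu$ has }
\begin{cases}
\text{a negative eigenvalue if }u(p)\ge0,\\
\text{a positive eigenvalue if }u(p)\le0.
\end{cases}
\end{equation}
For a Morse function, \eqref{H} just says that $u$ is positive at its local maxima and negative at its local minima. Our first result allows the critical set to be arbitrarily degenerate.

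\begin{maintheorem}\label{thmA}
Let $u\in C^\infty(M)$ have no zero of order three or more. Then $u$ is an eigenfunction of some metric on $M$ if and only if it satisfies \eqref{H}.

An arbitrary nonzero $u\in C^\infty(M)$ is an eigenfunction of some metric on $M$ if and only if it solves $\Delta_gu=-u$ for some metric $g$ on a neighborhood of its critical set.
\end{maintheorem}

We next ask for which $k$ a given function can be a $k$-th eigenfunction. Suppose that $0$ is a regular value of $u$. Let $\nu(u)$ be the number of nodal domains, that is, of components of $\{u\neq0\}$, and let $z(u)$ be the number of components of $\{u=0\}$. Courant's theorem gives the necessary condition $\nu(u)\le k+1$.

\begin{maintheorem}\label{thmB}
Let $u\in C^\infty(M)$ satisfy \eqref{H} and have $0$ as a regular value. There is an integer $\kappa(u)$, with
\[
\nu(u)-1\le\kappa(u)\le z(u)\le\nu(u)-1+b_1(M),
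\]
such that $u$ is a $k$-th eigenfunction of some metric if and only if $k\ge\kappa(u)$. For each such $k$ the metric can be chosen so that $\lambda_k$ is simple.

In particular, if $b_1(M)=0$, then $u$ is a $k$-th eigenfunction of some metric if and only if it has at most $k+1$ nodal domains.
\end{maintheorem}

Thus on a sphere, or on any simply connected manifold, the two classical restrictions are the only ones for Morse functions transverse to zero. On a general manifold we compute $\kappa(u)$ when $u$ is a Morse function with distinct nonzero critical values. The \emph{Reeb graph} of $u$ is obtained by collapsing each component of each level set to a point. Its vertex set $V$ is the critical set. We direct each edge $e$ from its lower end $e^-$ to its upper end $e^+$, and set $a_e=u(e^-)$, $b_e=u(e^+)$. A \emph{flow} is a family of positive numbers $J=(J_e)$ such that
\[
u(v)\Big(\sum_{e^+=v}J_e-\sum_{e^-=v}J_e\Big)>0\qquad\text{for every }v\in V.
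\]
To a flow we attach the quadratic form
\[
q_J(h)=\sum_eJ_e\,\frac{a_eb_e}{b_e-a_e}\,\big(h(e^+)-h(e^-)\big)^2
\]
on the space $\R^V/\R$ of functions on $V$ modulo constants. Let $\iota(J)$ be the largest dimension of a subspace of $\R^V/\R$ on which $q_J\le0$.

\begin{maintheorem}\label{thmC}
Let $u$ be a Morse function which satisfies \eqref{H} and has distinct nonzero critical values.
\begin{enumerate}[(i)]
\item $\kappa(u)$ is the minimum of $\iota(J)$ over all flows $J$.
\item There is an increasing diffeomorphism $\Phi$ of $\R$, with $\Phi(0)=0$, such that $\kappa(\Phi\circ u)=\nu(u)-1$.
\item For every $n\ge2$ and $k\ge1$ there is such a function, on some closed $n$-manifold, with $\nu(u)=2$ and $\kappa(u)\ge k$.
\end{enumerate}
\end{maintheorem}

Part (ii) is a converse to Courant's theorem on every manifold, up to a relabeling of the level sets. Part (iii) shows that the relabeling cannot be avoided: there are restrictions on eigenfunctions, valid for all metrics, which do not follow from the maximum principle and Courant's theorem.

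Earlier realization results prescribe particular features of an eigenfunction. Enciso and Peralta-Salas \cite{EP} proved, for $n\ge3$, that a separating hypersurface is the nodal set of a first eigenfunction, and that a first eigenfunction can have arbitrarily many nondegenerate critical points. See \cite{EPS} for a version within a conformal class, and \cite{Komendarczyk,Lisi} for nodal sets on surfaces. Eigenfunctions with few critical points, with infinitely many, and with many maxima under a curvature constraint were constructed in \cite{JN}, \cite{BLS} and \cite{Zhang} respectively. Here the whole function is prescribed, together with its position in the spectrum, and the conditions are necessary and sufficient. As applications we characterize the smooth nodal sets of $k$-th eigenfunctions, show that a Morse function with one local minimum is a first eigenfunction up to an additive constant, and find exactly which properties are generic for the $k$-th eigenfunction.

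The proofs rest on one observation. Away from the critical set the eigenvalue equation involves only the flux of $\nabla u$ and the volume form, and it is linear in this pair. We build a solution by superposing thin tubes along curves on which $u$ increases. This idea is due to Calabi \cite{Calabi}, who used it to characterize harmonic one-forms; see also \cite{FL,Volkov}. Near the critical set we reduce the equation to a singular ordinary differential equation for one coefficient of the metric.

To control the position of the eigenvalue we use two deformations, both of which keep $u$ an exact eigenfunction. The first shrinks the level sets and leaves only a problem on a graph, in the spirit of Colin de Verdi\`ere \cite{CdV}. The relation between nodal counts and positions on graphs goes back to Fiedler \cite{Fiedler} and Berkolaiko \cite{Berkolaiko}. The second concentrates volume on the nodal set and moves eigenvalues past that of $u$ one at a time. Its limit is a $\delta$-potential on the nodal set, a device used by Berkolaiko, Cox and Marzuola \cite{BCM}, with the opposite sign, to study nodal deficiency.

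Section~\ref{sec:prelim} sets up the description of metrics by their flux. Theorem~\ref{thmA} is proved in Section~\ref{sec:existence}, Theorem~\ref{thmB} in Section~\ref{sec:position} and Theorem~\ref{thmC} in Section~\ref{sec:reeb}. Section~\ref{sec:applications} contains the applications, and the appendix treats the singular differential equation. We leave open the local problem at zeros of order three or more, as well as the possible positions of a function with singular nodal set.

\tableofcontents

\section{Preliminaries}\label{sec:prelim}

\subsection{Eigenmetrics and their index}
Fix $u\in C^\infty(M)$. Multiplying a metric by a constant rescales its eigenvalues, so we may normalize the eigenvalue of $u$ to be $1$. We call $g$ an \emph{eigenmetric} for $u$ if $\Delta_gu=-u$ on $M$. For such a metric we set
\[
Q_g(f)=\int_M\big(|\nabla f|^2-f^2\big)\,d\vol_g,\qquad f\in H^1(M).
\]
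The \emph{index} $\ind(g)$ is the largest dimension of a subspace on which $Q_g$ is negative definite. It equals the number of eigenvalues smaller than $1$, including $\lambda_0$. Thus $u$ is a $k$-th eigenfunction for $k=\ind(g)$ and for no smaller $k$. Courant's theorem reads $\nu(u)\le\ind(g)+1$.

Let $D$ be a compact domain with smooth boundary on which $u$ does not vanish, and let $\mathbf n$ be its outer normal. Integration by parts gives the ground state identity
\begin{equation}\label{ground}
\int_D\big(|\nabla f|^2-f^2\big)=\int_Du^2\,|\nabla(f/u)|^2+\int_{\partial D}\frac{\partial_{\mathbf n}u}{u}\,f^2.
\end{equation}
We also recall that $u$ is the first Dirichlet eigenfunction of each of its nodal domains. Hence, when $0$ is a regular value, $Q_g(f)\ge0$ for every $f$ vanishing on $\{u=0\}$. Equality holds only if $f$ is a multiple of $u$ on each nodal domain.

\subsection{Metrics with prescribed flux}
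Let $g_0$ be any metric on $M$, and in this subsection take divergences with respect to $\vol_{g_0}$. A \emph{flux pair} consists of a vector field $X$ and a function $\rho$ such that
\[
\dive X=-u\rho.
\]
Flux pairs form a vector space. We call a pair \emph{nonnegative} if $du(X)\ge0$ and $\rho\ge0$. We call it \emph{positive at $x$} if both inequalities are strict at $x$.

\begin{lemma}[From flux pairs to metrics]\label{lem:metric}
Let $(X,\rho)$ be a flux pair which is positive at every regular point of $u$ and equals $(\nabla_{g_0}u,1)$ near $\crit(u)$. Then there is an eigenmetric $g$, equal to $g_0$ near $\crit(u)$, such that $\rho\nabla_gu=X$ and $\vol_g=\rho\vol_{g_0}$.
\end{lemma}

\begin{proof}
On the regular set put $Y=X/\rho$, so that $TM=\R Y\oplus\ker du$. Declare this splitting orthogonal, let $g(Y,Y)=du(Y)$, and let $g=b\,g_0$ on $\ker du$. Then $\nabla_gu=Y$ for every positive function $b$. Since $n\ge2$, exactly one choice of $b$ gives $\vol_g=\rho\vol_{g_0}$, and it is smooth. At regular points near $\crit(u)$ the resulting metric is $g_0$, so it extends smoothly to $M$. Finally $\Delta_gu=\rho^{-1}\dive X=-u$.
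\end{proof}

We record a special case. Let $g$ be an eigenmetric and let $\varphi$ be a positive function equal to $1$ near $\crit(u)$. Suppose that
\begin{equation}\label{r}
r=\varphi-\frac{\langle\nabla\varphi,\nabla u\rangle}{u}
\end{equation}
is a smooth positive function on $M$. Then $(\varphi\nabla u,r)$ is a flux pair for the reference metric $g$, and we denote the resulting eigenmetric by $g_\varphi$. It is obtained by multiplying $g$ by $r/\varphi$ in the direction of $\nabla u$ and by $(\varphi r)^{1/(n-1)}$ on $\ker du$. At regular points write $\nabla f=\nabla^\perp f+\nabla^\tau f$, where $\nabla^\perp f$ is parallel and $\nabla^\tau f$ is orthogonal to $\nabla u$. Then $\vol_{g_\varphi}=r\vol_g$ and
\begin{equation}\label{density}
|\nabla f|^2_{g_\varphi}\,d\vol_{g_\varphi}
=\Big(\varphi\,|\nabla^\perp f|^2+r^{\frac{n-2}{n-1}}\varphi^{-\frac1{n-1}}\,|\nabla^\tau f|^2\Big)\,d\vol_g .
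\end{equation}

\subsection{Tubes}\label{sec:tubes}
An \emph{ascending curve} is a smooth curve $\gamma\colon[a,b]\to M$ with $u(\gamma(t))=t$. It is embedded and avoids $\crit(u)$. Extend $\gamma'$ to a vector field $W$ with $du(W)=1$ near the curve. The flow of $W$ gives coordinates $(y,t)\in B^{n-1}\times[a,b]$ on an arbitrarily thin tube around $\gamma$, in which $u=t$ and $\gamma=\{y=0\}$. Write $d\vol_{g_0}=\mu\,dy\,dt$.

Suppose that $a<0<b$. Choose $\chi\ge0$ compactly supported in $B^{n-1}$, with $\chi(0)>0$ and $\int\chi=1$. Choose $m\ge0$ compactly supported in $(a,b)$, with $\int tm(t)\,dt=0$, and put $j(t)=\int_t^bsm(s)\,ds$. The function $j$ has compact support in $(a,b)$, is nondecreasing for $t<0$ and is nonincreasing for $t>0$. Therefore
\begin{equation}\label{tube}
X=\mu^{-1}\chi(y)\,j(t)\,\partial_t,\qquad\rho=\mu^{-1}\chi(y)\,m(t)
\end{equation}
is a nonnegative flux pair with compact support in the regular set. We call it a \emph{tube} along $\gamma$. Its flux through the level $t$ is $j(t)$, and it is positive at $\gamma(t)$ whenever $m(t)>0$.

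\section{Construction of eigenmetrics}\label{sec:existence}

The proof of Theorem~\ref{thmA} has two independent parts. We first solve the equation near the critical set, and then show that every such solution extends to $M$.

\subsection{Solution near the critical set}

\begin{proposition}[Local solution]\label{prop:local}
If $u$ satisfies \eqref{H}, there is a metric $g$ on $M$ such that $\Delta_gu=-u$ on a neighborhood of $\crit(u)$.
\end{proposition}

Nondegenerate critical points have an explicit model.

\begin{lemma}[Morse points]\label{lem:morse}
Let $p$ be a nondegenerate critical point at which \eqref{H} holds. Then $\Delta_gu=-u$ near $p$ for some flat metric $g$.
\end{lemma}

\begin{proof}
By \eqref{H} there are nonzero numbers $c_1,\dots,c_n$ with sum $u(p)$, such that the number of positive ones is the Morse index of $p$. The function $v=\sum c_i\cos x_i$ solves $\Delta v=-v$ on $\R^n$. It has a nondegenerate critical point at the origin, with the same value and index as $p$. By the Morse lemma, $u$ is the pullback of $v$ under a local diffeomorphism. Pull back the Euclidean metric.
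\end{proof}

For degenerate points we use a smooth version, with parameters, of the classical theorem of Briot and Bouquet.

\begin{lemma}[A singular differential equation]\label{lem:ode}
Let $G(s,y,a)$ be smooth near $(0,y_0,0)\in\R\times\R^d\times\R$. Suppose that $G=0$ and $\partial_aG\notin\{0,1,2,\dots\}$ at this point. There is exactly one germ at $(0,y_0)$ of a smooth function $a(s,y)$ with
\[
s\,\partial_sa=G(s,y,a),\qquad a(0,y_0)=0.
\]
Moreover, $a(0,y)=0$ for every $y$ near $y_0$ such that $G(0,y,0)=0$.
\end{lemma}

The proof is given in the appendix.

\begin{proof}[Proof of Proposition~\ref{prop:local}]
\emph{The equation on the critical set.} At a critical point the equation reads $\tr_g\Hess u=-u$, which is an affine condition on the inverse metric. Fix $p\in\crit(u)$. By \eqref{H} the condition holds at $p$ for some positive definite matrix $(\gamma^{ij})$, and we can choose coordinates with $u_{11}(p)\neq0$. Here subscripts on $u$ denote partial derivatives. Add to $\gamma^{11}$ the function $-(u+\gamma^{ij}u_{ij})/u_{11}$, which vanishes at $p$. This gives an inverse metric near $p$ which satisfies the condition at all nearby critical points. Patching inverse metrics with a partition of unity, we obtain a metric $g_0$ on $M$ with
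\begin{equation}\label{oncrit}
\Delta_{g_0}u+u=0\quad\text{on }\crit(u).
\end{equation}

\emph{Exceptional points.} If $n=2$, let $F$ be the set of critical points where $u=0$. If $n\ge3$, let $F$ be the set of critical points where $\Hess u$ is a multiple of $g_0$. In both cases $F$ is closed, and by \eqref{H} its points are nondegenerate. Hence $F$ is finite and $K=\crit(u)\setminus F$ is compact. By Lemma~\ref{lem:morse} we can change $g_0$ on small balls around $F$, disjoint from $K$, so that the equation holds near $F$.

\emph{The case $n=2$.} The function $-\Delta_{g_0}u/u$ is smooth near $K$ and equals $1$ on $K$. Multiplying $g_0$ by it solves the equation near $K$.

\emph{The case $n\ge3$.} Let $p\in K$. The quotient $\Hess_pu(\xi,\xi)/g_0(\xi,\xi)$ takes a nontrivial interval of values as $\xi$ varies. We can therefore find coordinates $x=(x_1,x')$ near $p$ in which
\begin{equation}\label{nonres}
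u_{11}\neq0,\qquad-1-\frac{u\,(g_0)_{11}}{(n-2)\,u_{11}}\notin\{0,1,2,\dots\}.
\end{equation}
We shrink the chart so that \eqref{nonres} holds throughout, and so that $(s,y)=(u_1,x')$ is also a system of coordinates. Cover $K$ by compact subsets $K_1,\dots,K_N$ of $K$, each contained in such a chart.

We construct metrics $g_1,\dots,g_N$ such that $g_j$ equals $g_0$ at every critical point and solves the equation near $F\cup K_1\cup\dots\cup K_j$. Suppose that $g=g_{j-1}$ is given, and work in the chart $B$ containing $K_j$. Set
\[
E=\Delta_gu+u,\qquad\rho=\sqrt{\det g},\qquad A=\rho\,g^{-1}.
\]
By \eqref{oncrit}, $E$ vanishes on $\crit(u)$. Since $\rho=(\det A)^{1/(n-2)}$, metrics on $B$ correspond bijectively to positive definite matrix functions $A$, and the equation to be solved is
\[
\partial_i(A^{il}u_l)+u\,(\det A)^{1/(n-2)}=0.
\]
We add an unknown function $a$ to the entry $A^{11}$. This multiplies $\det A$ by $1+ag_{11}/\rho$, so the equation becomes
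\[
u_1\,\partial_1a+u_{11}\,a+u\rho\Big[\big(1+ag_{11}/\rho\big)^{1/(n-2)}-1\Big]+\rho E=0.
\]
As $u_1\partial_1=u_{11}\,s\,\partial_s$, this has the form $s\,\partial_sa=G(s,y,a)$. At a critical point we have $s=0$. There, for $a=0$, the function $G$ vanishes and $\partial_aG$ is the second quantity in \eqref{nonres}.

Lemma~\ref{lem:ode} gives a germ of a solution at each point of $\crit(u)\cap B$, and this germ vanishes at all nearby critical points. By uniqueness the germs fit together to a smooth solution $a$ on a neighborhood of $\crit(u)\cap B$. Again by uniqueness, $a$ vanishes identically near each critical point near which $E$ does. We shrink the neighborhood so that $1+ag_{11}/\rho>0$ on it. Let $\chi$ be a cutoff supported there, with $0\le\chi\le1$ and $\chi=1$ near $K_j$. Define $g_j$ by adding $\chi a$ to $A^{11}$. Then $g_j$ solves the equation near $K_j$. It agrees with $g_{j-1}$ at all critical points and on a neighborhood of $F\cup K_1\cup\dots\cup K_{j-1}$. This completes the induction.
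\end{proof}

\subsection{Extension away from the critical set}
In this subsection $u$ is any smooth function, and $g_0$ is a metric on $M$ with $\Delta_{g_0}u=-u$ on an open neighborhood $U$ of $\crit(u)$. The next lemma is the analogue of Calabi's transitivity condition. In our setting it holds automatically.

\begin{lemma}[Existence of ascending curves]\label{lem:curves}
Every regular point $x$ of $u$ is an interior point of an ascending curve $\gamma\colon[a,b]\to M$ with $a<0<b$.
\end{lemma}

\begin{proof}
If $u(x)=0$, take a short gradient line. Replacing $u$ by $-u$ if necessary, we may then assume $u(x)>0$. Let $\phi_t$ be the flow of $-\nabla_{g_0}u$, and let $S$ be the set of points whose forward orbit stays in $U\cap\{u>0\}$. On that set the divergence of $-\nabla_{g_0}u$ is $u>0$, so the Jacobian of $\phi_1$ is larger than $1$ at every point of $S$. Since $\phi_1(S)\subset S$ and the volume is finite, $S$ is a null set.

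Every forward orbit accumulates only on $\crit(u)$, and so it eventually stays in $U$. The points whose forward orbit stays in $\{u>0\}$ therefore lie in the null set $\bigcup_{j\ge0}\phi_{-j}(S)$. The orbit of any other point of $\{u>0\}$ is not stationary and reaches the level $0$, hence it enters $\{u<0\}$.

Choose such a point $x'$, with $u(x')<u(x)$, in a convex chart around $x$ in which $u$ is a coordinate. Follow its orbit backwards from $\{u<0\}$ up to $x'$, and continue along the straight segment through $x$. Parametrize this path by $u$ and round off the corner.
\end{proof}

\begin{proposition}[Extension]\label{prop:extension}
There is an eigenmetric for $u$ which equals $g_0$ near $\crit(u)$.
\end{proposition}

\begin{proof}
All operations refer to $g_0$. The error $E=\Delta u+u$ is supported in a compact subset $L$ of the regular set. With $W=\nabla u/|\nabla u|^2$, put
\[
X_1=\nabla u-uEW,\qquad\rho_1=1+\dive(EW).
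\]
Then $\dive X_1=(E-u)-E-u\dive(EW)=-u\rho_1$. So $(X_1,\rho_1)$ is a flux pair, and it equals $(\nabla u,1)$ outside $L$.

By Lemma~\ref{lem:curves}, for each point of $L$ there is a tube which is positive at that point. By compactness, a finite sum $(X_2,\rho_2)$ of tubes is positive on all of $L$. This sum is nonnegative on $M$ and vanishes near $\crit(u)$. For a large constant $C$, the pair $(X_1+CX_2,\rho_1+C\rho_2)$ satisfies the hypotheses of Lemma~\ref{lem:metric}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
The second assertion follows from Proposition~\ref{prop:extension}, once the local metric is extended to $M$ from a slightly smaller neighborhood. For the first, \eqref{H} is sufficient by Propositions~\ref{prop:local} and \ref{prop:extension}. Conversely, if $g$ is an eigenmetric, then $\tr_g\Hess_pu=-u(p)$ at each critical point. This gives \eqref{H} when $u(p)\neq0$. When $u(p)=0$, the Hessian is traceless and, by assumption, nonzero. It therefore has eigenvalues of both signs.
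\end{proof}

\begin{remark}[Dimension one]
Theorem~\ref{thmA} fails on the circle. There an eigenfunction is a sinusoid in arclength, so all its critical values have the same modulus.
\end{remark}

\section{The position of the eigenvalue}\label{sec:position}

Throughout this section $u$ satisfies \eqref{H} and has $0$ as a regular value. We write $Z=\{u=0\}$ and define
\[
\kappa(u)=\min\{\ind(g):g\text{ is an eigenmetric for }u\}.
\]
This makes sense by Theorem~\ref{thmA}. The Hessian is nonzero at each critical point, so $\crit(u)$ is locally contained in a hypersurface and has measure zero. Thus $\nabla^\perp f$ and $\nabla^\tau f$ are defined almost everywhere.

\subsection{Shrinking the level sets}
Consider the closed subspace
\[
\cH=\{f\in H^1(M):df\wedge du=0\}=\{f\in H^1(M):\nabla^\tau f=0\}.
\]
For an eigenmetric $g$, let $\ind_\cH(g)\le\ind(g)$ be the index of the restriction of $Q_g$ to $\cH$.

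Let $N$ be a component of $u^{-1}(I)$, where $I$ is an open interval, and suppose that $N$ contains no critical point. Then $N$ is the product of $I$ with a connected manifold. On $N$, each $f\in\cH$ has the form $F(u)$, and
\begin{equation}\label{reduced}
\int_N\big(|\nabla f|^2-f^2\big)=\int_I\big(JF'^2-mF^2\big)\,dt,
\end{equation}
where
\begin{equation}\label{Jm}
J(t)=\int_{N\cap\{u=t\}}|\nabla u|,\qquad m(t)=\int_{N\cap\{u=t\}}|\nabla u|^{-1},\qquad J'(t)=-t\,m(t).
\end{equation}
The last identity is the divergence theorem.

\begin{proposition}[Lowering the index]\label{prop:lower}
For every eigenmetric $g$ there is an eigenmetric which has at most $\ind_\cH(g)+1$ eigenvalues in $[0,1]$.
\end{proposition}

\begin{proof}
\emph{The deformation.} Choose $\delta>0$ such that $\{|u|\le2\delta\}$ contains no critical point. Let $s_0>0$ be the minimum of $|\nabla u|^2$ on this set, and put $C=\{|u|\le\delta\}$. Fix a smooth function $\psi_0\colon\R\to[0,1]$ which vanishes exactly on $[-\delta,\delta]$ and equals $1$ outside $(-2\delta,2\delta)$. For a small $\eta>0$, to be fixed shortly, let $\psi=1+\eta\psi_0(u)$.

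For each small $\varepsilon>0$ there is a smooth nonincreasing function $\theta_\varepsilon$ on $[0,\infty)$ such that
\[
\theta_\varepsilon=(1+\eta)^{-1}\ \text{near }0,\qquad\theta_\varepsilon=\varepsilon\ \text{on }[s_0,\infty),\qquad|s\,\theta_\varepsilon'(s)|\le\eta\,\theta_\varepsilon(s).
\]
Indeed, $\log\theta_\varepsilon$ may vary as slowly as we wish as a function of $\log s$. Set $\varphi=\psi\,\theta_\varepsilon(|\nabla u|^2)$. Then $\varphi=1$ near $\crit(u)$, $\varphi=\varepsilon$ on $C$, and $\varepsilon\psi\le\varphi\le1$.

Since $\langle\nabla|\nabla u|^2,\nabla u\rangle=2\Hess u(\nabla u,\nabla u)$, we have $|\langle\nabla\log\varphi,\nabla u\rangle|\le c\eta$, with $c$ independent of $\varepsilon$ and $\eta$. The left side vanishes on $C$. We fix $\eta$ with $c\eta\le\delta/2$. The function $r$ in \eqref{r} is then smooth, equals $\varepsilon$ on $C$, and satisfies $r\ge\varphi/2$. Thus $g_\varphi$ is an eigenmetric. The coefficient of $|\nabla^\tau f|^2$ in \eqref{density} is at least
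\[
\tfrac12\,\varphi^{\frac{n-3}{n-1}}\ge\varepsilon T_\varepsilon,\qquad\text{where }T_\varepsilon=\tfrac12\,\varepsilon^{-\frac1{n-1}}.
\]

\emph{Comparison of the quadratic forms.} Apply \eqref{ground} on $\{|u|\ge\delta\}$, for both $g$ and $g_\varphi$. The boundary term for $g_\varphi$ is $\varepsilon$ times the one for $g$, and the same holds for the volume form on $C$. Using \eqref{density} and the identity $u\nabla^\tau(f/u)=\nabla^\tau f$, we obtain
\begin{equation}\label{comparison}
\varepsilon^{-1}Q_{g_\varphi}(f)\ge Q_g(f)+\int_{M\setminus C}(\psi-1)\,u^2\,|\nabla^\perp(f/u)|^2+(T_\varepsilon-1)\int_M|\nabla^\tau f|^2.
\end{equation}
All terms on the right refer to $g$.

\emph{The limit.} Let $d=\ind_\cH(g)+2$. Suppose that, along a sequence $\varepsilon\to0$, the form $Q_{g_\varphi}$ is nonpositive on a space of dimension $d$. Choose bases of these spaces which are orthonormal in $L^2(g)$. By \eqref{comparison} they are bounded in $H^1$, and their tangential gradients tend to zero in $L^2$. Along a subsequence they converge, weakly in $H^1$ and strongly in $L^2$, to a basis of a $d$-dimensional space $\mathcal W\subset\cH$. By lower semicontinuity,
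\begin{equation}\label{limit}
Q_g(f)+\int_{M\setminus C}(\psi-1)\,u^2\,|\nabla(f/u)|^2\le0\qquad\text{for all }f\in\mathcal W.
\end{equation}

Let $\cH^+$ be the span of the nonnegative eigenspaces of $Q_g|_\cH$. It has codimension $d-2$ in $\cH$, so $\dim(\mathcal W\cap\cH^+)\ge2$. Take $f\in\mathcal W\cap\cH^+$. By \eqref{limit}, $f$ lies in the kernel of $Q_g|_\cH$, and $f/u$ is locally constant on $M\setminus C$. On a component of $\{|u|<2\delta\}$ write $f=F(u)$. By \eqref{reduced}, $F$ solves $(JF')'+mF=0$, and by \eqref{Jm} so does the function $t$. Since $F$ is a multiple of $t$ on $(\delta,2\delta)$, it is the same multiple on $(-2\delta,2\delta)$. As $M$ is connected, $f$ is a multiple of $u$. This contradicts $\dim(\mathcal W\cap\cH^+)\ge2$.
\end{proof}

Since $1$ is always an eigenvalue, the metric given by Proposition~\ref{prop:lower} has index at most $\ind_\cH(g)$. Applying the proposition also to a metric of minimal index, we get the following.

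\begin{corollary}\label{cor:kappa}
Every eigenmetric satisfies $\kappa(u)\le\ind_\cH(g)$. Moreover, there is an eigenmetric of index $\kappa(u)$ for which the eigenvalue $1$ is simple.
\end{corollary}

\subsection{Concentrating volume on the nodal set}

\begin{proposition}[Raising the index]\label{prop:raise}
Let $g$ be an eigenmetric for which $1$ is a simple eigenvalue. For every $k\ge\ind(g)$ there is an eigenmetric of index $k$ for which $1$ is a simple eigenvalue.
\end{proposition}

\begin{proof}
\emph{A limit problem.} For a smooth function $\sigma\ge0$ on $Z$, put
\[
Q^\sigma(f)=Q_g(f)-\int_Z\sigma f^2.
\]
The kernel of $Q^\sigma$ contains $u$, so we regard it as a form on $H^1(M)/\R u$. Restriction to $Z$ is injective on the kernel of this quotient form. Indeed, a kernel element which vanishes on $Z$ is a smooth eigenfunction of $g$, and is a multiple of $u$ on each nodal domain. Since $du\neq0$ on $Z$, adjacent domains carry the same multiple.

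We claim that for every $k\ge\ind(g)$ some $Q^\sigma$ is nondegenerate and has index $k$. For $k=\ind(g)$ take $\sigma=0$. Assume that $\sigma$ works for $k$, and consider $Q^{\sigma+s}$ for $s\ge0$. Its eigenvalues are continuous and nonincreasing in $s$. Its index tends to infinity with $s$, because $C^\infty(Z)$ has infinite dimension. Hence there is a first $s_*>0$ at which the form degenerates, and there its index is still $k$.

Let $\mathcal E$ be the kernel at $s_*$. By elliptic regularity its elements are continuous, and we choose $x_0\in Z$ where one of them does not vanish. For small $\epsilon>0$, the form $\epsilon\int_Zf^2-f(x_0)^2$ is nondegenerate of index one on $\mathcal E$. Replacing the Dirac mass at $x_0$ by a smooth approximation, we find $\tau\in C^\infty(Z)$ such that $-\int_Z\tau f^2$ has the same property. For small $t>0$, the function $\sigma+s_*+t\tau$ is positive. By first order perturbation theory, the corresponding form is nondegenerate of index $k+1$. This proves the claim.

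\emph{Approximation by eigenmetrics.} Fix $\sigma$ as in the claim. Extend $\sigma/|\nabla u|$ to a function $\tilde\sigma$ near $Z$ which is constant along gradient lines. Let $\beta\ge0$ be an even bump function with integral $1$, and put $B(s)=\int_s^\infty t\beta(t)\,dt$. This function is nonnegative and compactly supported. For small $\delta>0$ set $\varphi=1+\delta\,\tilde\sigma B(u/\delta)$. Formula \eqref{r} gives
\[
r=\varphi+\tilde\sigma\,|\nabla u|^2\,\delta^{-1}\beta(u/\delta).
\]
This is smooth and positive, so $g_\varphi$ is an eigenmetric.

Both coefficients in \eqref{density} are at least $1-O(\delta)$. They equal $1$ outside a set of volume $O(\delta)$, on which they are $O(\delta^{-(n-2)/(n-1)})$. So the Dirichlet energy of $g_\varphi$ is at least $1-O(\delta)$ times that of $g$, and converges to it on every smooth function. By the coarea formula and the trace inequality,
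\[
\int_Mf^2\,d\vol_{g_\varphi}=\int_Mf^2\,d\vol_g+\int_Z\sigma f^2+O\big(\delta^{1/2}\|f\|_{H^1}^2\big).
\]
By the min-max principle, each eigenvalue of $g_\varphi$ converges, as $\delta\to0$, to the corresponding eigenvalue of the Rayleigh quotient
\[
\frac{\int_M|\nabla f|^2}{\int_Mf^2+\int_Z\sigma f^2}.
\]
This quotient has $k$ eigenvalues below $1$ and a simple eigenvalue at $1$. Thus $\lambda_{k-1}(g_\varphi)<1<\lambda_{k+1}(g_\varphi)$ for small $\delta$. Since $1$ is an eigenvalue of $g_\varphi$, it is $\lambda_k(g_\varphi)$ and it is simple.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
If $u$ is a $k$-th eigenfunction of an eigenmetric $g$, then $k\ge\ind(g)\ge\kappa(u)$. Conversely, by Corollary~\ref{cor:kappa} and Proposition~\ref{prop:raise}, every $k\ge\kappa(u)$ occurs with a simple eigenvalue.

The inequality $\nu(u)-1\le\kappa(u)$ is Courant's theorem. An element of $\cH$ is constant on each component of $Z$, so the elements vanishing on $Z$ form a subspace of codimension $z(u)$. On this subspace $Q_g\ge0$. Hence $\kappa(u)\le\ind_\cH(g)\le z(u)$.

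Finally, consider the connected graph with a vertex for each nodal domain and an edge for each component of $Z$. Collars of these components define a map from $M$ to the graph which is surjective on fundamental groups. The first Betti number $z(u)-\nu(u)+1$ of the graph is therefore at most $b_1(M)$.
\end{proof}

\section{The lowest position of a Morse function}\label{sec:reeb}

In this section $u$ is as in Theorem~\ref{thmC}. Let $M_e\subset M$ be the preimage of the open edge $e$ of the Reeb graph. We call $e$ a \emph{crossing edge} if $a_e<0<b_e$. These are exactly the edges with a negative coefficient in $q_J$.

We recall the structure of the graph at a vertex. A local extremum is the end of a single edge. Any other critical point, which we call a saddle, has both incoming and outgoing edges, and on at least one of the two sides there is just one edge. Each edge at a saddle is crossed by gradient lines which pass through the critical level at regular points. Consequently, each incoming edge is joined to each outgoing edge by an ascending curve. Since $M_e$ is a product with connected fibers, every directed path in the graph can be followed by an ascending curve.

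For an eigenmetric $g$, let $J_e(t)$ and $m_e(t)$ be the functions \eqref{Jm} for $N=M_e$. The flux $J_e(t)$ extends continuously to $[a_e,b_e]$. The divergence theorem gives Kirchhoff's law
\begin{equation}\label{kirchhoff}
\sum_{e^+=v}J_e(b_e)=\sum_{e^-=v}J_e(a_e)\qquad\text{for all }v\in V.
\end{equation}

\subsection{The formula for the lowest position}
Part (i) of Theorem~\ref{thmC} follows from the next two lemmas.

\begin{lemma}[From metrics to flows]\label{lem:toflow}
For every eigenmetric $g$ there is a flow $J$ with $\iota(J)\le\ind(g)$.
\end{lemma}

\begin{proof}
Let $J_e=\max_tJ_e(t)$. By \eqref{Jm}, the maximum is attained only at the point of $[a_e,b_e]$ closest to $0$. Let $v$ be a vertex with $u(v)>0$. Its outgoing edges satisfy $J_e=J_e(a_e)$ and its incoming edges satisfy $J_e>J_e(b_e)$. By \eqref{H} there is at least one incoming edge, so \eqref{kirchhoff} gives the required inequality at $v$. Negative vertices are treated in the same way. Thus $J$ is a flow.

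Given $h\in\R^V$, let $f$ be the Lipschitz function on $M$ which equals $u(v)h(v)$ on the level component of each vertex $v$, and has the form $\alpha_e+\beta_eu$ on each $M_e$. Omitting the subscript on $a_e$ and $b_e$, we have
\begin{equation}\label{alpha}
\alpha_e=\frac{ab}{b-a}\big(h(e^-)-h(e^+)\big),\qquad q_J(h)=\sum_eJ_e\Big(\frac1a-\frac1b\Big)\alpha_e^2.
\end{equation}
The divergence theorem gives
\[
\int_{M_e}u=J_e(a)-J_e(b),\qquad\int_{M_e}\big(|\nabla u|^2-u^2\big)=bJ_e(b)-aJ_e(a),
\]
and hence
\[
\int_{M_e}\big(|\nabla f|^2-f^2\big)=\Big[J_e(t)\,\frac{(\alpha_e+\beta_et)^2}{t}\Big]_a^b+\alpha_e^2\Big(\frac{J_e(a)}a-\frac{J_e(b)}b-\vol M_e\Big).
\]
When we sum over $e$, the terms in square brackets cancel by \eqref{kirchhoff}.

Now $J_e-J_e(b)$ is the integral of $tm_e(t)$ over the positive part of $(a,b)$, and $J_e-J_e(a)$ is the integral of $|t|m_e(t)$ over the negative part. Therefore
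\[
\frac{J_e-J_e(b)}b-\frac{J_e-J_e(a)}a<\int_a^bm_e(t)\,dt=\vol M_e.
\]
Comparing with \eqref{alpha}, we find $Q_g(f)<q_J(h)$ unless $h$ is constant. The map $h\mapsto f$ is linear and injective, so $\ind(g)\ge\iota(J)$.
\end{proof}

\begin{lemma}[From flows to metrics]\label{lem:tometric}
Every flow $J$ satisfies $\kappa(u)\le\iota(J)$.
\end{lemma}

\begin{proof}
The directed graph has no cycles, the sources of $J$ are the negative vertices, and its sinks are the positive ones. Hence $J$ is a finite sum $\sum c_P\mathbf 1_P$ with $c_P>0$, where each $P$ is a directed path from a negative vertex to a positive one.

Let $\eta>0$ be small. We shorten each edge by $\eta$ at each end which is a local extremum, and from now on $[a,b]$ denotes the shortened interval. For each $P$ choose an ascending curve which runs through the shortened edges of $P$. Prolong it a little at both ends: into the removed segment at an extremum, and into a further edge at a saddle. Along this curve take a tube \eqref{tube} with $m$ supported in the two prolongations, and with flux $c_P$ between them. No prolongation meets a shortened crossing edge.

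Fix an eigenmetric $g_0$ as reference metric. Let $g$ be the eigenmetric which Lemma~\ref{lem:metric} associates with $(\nabla_{g_0}u,1)$ plus $\eta^{-1}$ times the sum of these tubes. Denote by $J^\eta_e$ and $m^\eta_e$ the functions \eqref{Jm} of $g$, multiplied by $\eta$. On every shortened edge we have $J_e^\eta(t)\ge J_e$. On a shortened crossing edge we have, in addition,
\begin{equation}\label{crossing}
J_e^\eta(t)=J_e+O(\eta),\qquad\int_a^bm_e^\eta(t)\,dt=O(\eta).
\end{equation}

Let $f\in\cH$. On each shortened edge it is given by a function $F\in H^1(a,b)$. The values of these functions agree at each saddle, because $f$ is a continuous function of $u$ near every regular point. Define $h\in\R^V$ by the values of $F(t)/t$ at the ends of the shortened edges. Apply \eqref{ground} to the removed neighborhoods of the extrema, and use \eqref{reduced} and \eqref{kirchhoff}. This gives $\eta\,Q_g(f)\ge\sum_eq_e(F)$, where
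\[
q_e(F)=\int_a^b\big(J_e^\eta F'^2-m_e^\eta F^2\big)\,dt-\Big[J_e^\eta(t)\,\frac{F(t)^2}t\Big]_a^b.
\]

If $e$ is not a crossing edge, integration by parts and the Cauchy--Schwarz inequality yield
\[
q_e(F)=\int_a^bJ_e^\eta\,t^2\big((F/t)'\big)^2\,dt\ge J_e\,\frac{ab}{b-a}\big(h(e^+)-h(e^-)\big)^2.
\]
If $e$ is a crossing edge, write $F=\alpha+\beta t+F_0$ with $F_0(a)=F_0(b)=0$. The function $t$ lies in the kernel of $q_e$, so \eqref{crossing} gives
\[
q_e(F)=q_e(\alpha+F_0)\ge\Big(J_e\Big(\frac1a-\frac1b\Big)-O(\eta)\Big)\alpha^2+\big(J_e-O(\eta)\big)\int_a^bF_0'^2\,dt.
\]
The last term is nonnegative for small $\eta$, and $\alpha$ is expressed through $h$ as in \eqref{alpha}.

It follows that $\eta\,Q_g(f)\ge q^\eta(h)$, where $q^\eta$ is a quadratic form on $\R^V/\R$ which converges to $q_J$ as $\eta\to0$. Since $q_J$ is positive definite on a subspace of codimension $\iota(J)$, so is $q^\eta$ for small $\eta$. Hence $\ind_\cH(g)\le\iota(J)$, and Corollary~\ref{cor:kappa} concludes the proof.
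\end{proof}

\subsection{Relabeling the level sets}

\begin{proof}[Proof of Theorem~\ref{thmC}(ii)]
The functions $u$ and $\Phi\circ u$ have the same Reeb graph and the same flows. Fix a flow $J$, which exists by Lemma~\ref{lem:toflow}. Let $\Phi$ move all positive critical values close to $1$ and all negative ones close to $-1$. The coefficient of a crossing edge in $q_J$ then tends to $-J_e/2$, and all other coefficients tend to $+\infty$.

The vertices in a nodal domain form a nonempty set, which is connected by edges of the second kind. So for a suitable $\Phi$ the form $q_J$ is positive definite on the functions having mean zero on each of these $\nu(u)$ sets. These functions represent a subspace of codimension $\nu(u)-1$ in $\R^V/\R$. Thus $\kappa(\Phi\circ u)\le\nu(u)-1$, and equality holds by Courant's theorem.
\end{proof}

\subsection{An obstruction beyond Courant's theorem}

\begin{proof}[Proof of Theorem~\ref{thmC}(iii)]
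\emph{The graph.} Put $\ell=k^2$ and $N=(\ell+1)^2$, and fix $0<\delta<1/(32N)$. We label $N$ crossing edges by the pairs $i=(i_1,i_2)\in\{0,\dots,\ell\}^2$. The edge $i$ goes from a vertex $v_i^-$ at level $-\delta_i$ to a vertex $v_i^+$ at level $\delta_i$, where the numbers $\delta_i\in(\delta,2\delta)$ are distinct. Give each label two positions in $\{1,\dots,N\}$:
\[
P(i)=1+(\ell+1)i_1+i_2,\qquad P'(i)=1+(\ell+1)i_2+i_1.
\]
Both $P$ and $P'$ are bijections, and one checks directly that
\begin{equation}\label{positions}
0<|P(i)-P(j)|<\ell\quad\Longrightarrow\quad|P'(i)-P'(j)|>\ell.
\end{equation}

Add \emph{top} vertices $x_0,\dots,x_N$ at distinct levels in $(1,2)$, and join $v_i^+$ to $x_{P(i)-1}$ and $x_{P(i)}$. The vertices $x_0$ and $x_N$ are maxima. Each other top vertex is joined to a new maximum above it. In the same way add \emph{bottom} vertices at levels in $(-2,-1)$, attached to the $v_i^-$ according to $P'$, together with minima below them. We take all the levels distinct.

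Every vertex of this graph has degree one or three. Glue discs, cylinders $S^{n-1}\times[a,b]$, and elementary cobordisms between $S^{n-1}$ and $S^{n-1}\sqcup S^{n-1}$ according to the graph. This produces a closed connected $n$-manifold and a Morse function $u$ having this Reeb graph. The function satisfies \eqref{H} and has two nodal domains.

\emph{The contribution of one label.} Let $J$ be any flow, and write $J_i$ for its value on the crossing edge $i$. The coefficient of this edge in $q_J$ is $-J_i\delta_i/2$. The two edges leaving $v_i^+$ carry a total flow smaller than $J_i$. Their coefficients are therefore at most $(1+4\delta)J_i\delta_i\,p$ and $(1+4\delta)J_i\delta_i(1-p)$, for some $p\in[0,1]$. The same holds for the two edges entering $v_i^-$.

Suppose that $h$ is given on the top vertices and vanishes on the bottom ones. Extend it to each added extremum by the value at its neighbor. Let $D_i$ and $S_i$ be the mean and the variance, with weights $p$ and $1-p$, of the values of $h$ at the two top neighbors of $v_i^+$. Set
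\[
h(v_i^+)=D_i+s_i,\qquad h(v_i^-)=-s_i,\qquad\text{where }s_i=\frac{D_i}{8\delta}.
\]
The five edges at $v_i^\pm$ then contribute to $q_J(h)$ at most
\begin{equation}\label{onelabel}
J_i\delta_i\Big[(1+4\delta)(S_i+2s_i^2)-\tfrac12(D_i+2s_i)^2\Big]\le J_i\Big[4\delta S_i-\tfrac18D_i^2\Big].
\end{equation}
The edges leading to the added extrema contribute nothing.

\emph{A negative subspace.} Let $I$ be a set of $\ell$ labels with the largest values of $J_i$, and let $\theta=\min_{i\in I}J_i$. Split $I$ into maximal runs of consecutive positions, once for $P$ and once for $P'$. By \eqref{positions}, a run of the first kind and a run of the second kind share at most one label. Since $|I|=k^2$, there are at least $k$ runs of one of the two kinds. By symmetry we may assume that they are runs for $P$.

Different runs are adjacent to disjoint sets of top vertices. Assign a number $c_R$ to each run $R$. Let $h=c_R$ on the top vertices adjacent to $R$, and let $h=0$ on the other top vertices. Complete $h$ as above. It depends linearly on $c=(c_R)$. For $i\in R$ we have $S_i=0$, $D_i=c_R$ and $J_i\ge\theta$. For $i\notin I$ we have $S_i\le\max c_R^2$ and $J_i\le\theta$. Summing \eqref{onelabel}, we obtain
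\[
q_J(h)\le\theta\Big(4\delta N-\frac18\Big)\max_Rc_R^2<0\qquad\text{for }c\neq0.
\]
Thus $\iota(J)\ge k$ for every flow, and $\kappa(u)\ge k$ by part (i).
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Nodal sets and critical points}
The first corollary extends the realization theorem of \cite{EP} to every position in the spectrum, and shows that Courant's bound is the only constraint.

\begin{corollary}[Nodal sets]
Let $Z\neq\varnothing$ be the zero set of a smooth function on $M$ having $0$ as a regular value, and let $k\ge1$. Then $Z$ is the nodal set of a $k$-th eigenfunction of some metric if and only if $M\setminus Z$ has at most $k+1$ components.
\end{corollary}

\begin{proof}
The condition is necessary by Courant's theorem. For the converse, note that the closure of each component of $M\setminus Z$ is connected and has nonempty boundary. By \cite[Theorem 8.1]{Milnor}, it carries a Morse function which vanishes on the boundary, has no critical point there, and is positive with no local minimum in the interior. Give these functions the signs of the defining function of $Z$, glue them along a collar, and perturb the critical values to make them distinct. Then apply Theorems~\ref{thmC}(ii) and~\ref{thmB}.
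\end{proof}

\begin{corollary}[Morse functions]\label{cor:morse}
Let $f$ be a Morse function on $M$ with only one local minimum. There is a constant $c$ such that, for every $k\ge1$, the function $f-c$ is a simple $k$-th eigenfunction of some metric.
\end{corollary}

\begin{proof}
Take $c$ slightly larger than $\min f$. Then $f-c$ satisfies \eqref{H}, and its zero set is a single sphere. Theorem~\ref{thmB} gives $\kappa(f-c)=1$.
\end{proof}

In particular, for every $k$ some $k$-th eigenfunction on $M$ has the least number of critical points that a Morse function on $M$ can have. This should be compared with the theorem of Gu and Yau \cite{GY}: for a \emph{fixed} metric on a closed orientable surface other than the torus, the number of critical points tends to infinity with $k$.

\begin{remark}[Degenerate maxima]
Let $u=f-c$ be as in Corollary~\ref{cor:morse}, with a unique global maximum. Near it write $u=u_0-x_1^2-|x'|^2$. Let $K$ be any nonempty compact subset of $\{|x'|<\epsilon\}$. Choose $v(x')\ge0$ which vanishes exactly on $K$, equals $|x'|^2$ for $|x'|\ge\epsilon$, and satisfies $|v-|x'|^2|\le2\epsilon^2$. Subtract from $u$ the function $\chi(x_1)(v-|x'|^2)$, where $\chi$ is a fixed cutoff equal to $1$ near $0$. For small $\epsilon$ all new critical points lie on $\{x_1=0\}$, where the second derivative in $x_1$ is $-2$. So \eqref{H} still holds and the zero set is unchanged. By Theorem~\ref{thmB}, the set of maximum points of a first eigenfunction can be a copy of $K$, for instance a Cantor set.
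\end{remark}

\subsection{Generic properties of eigenfunctions}
Let $\mathcal O_k$ be the set of metrics for which $\lambda_k$ is simple and the eigenfunction $u_k(g)$ is Morse with $0$ as a regular value. We use the following result of \cite[Theorem A and the proof of Theorem B]{ADLT}, whose density statement rests on \cite{Uhlenbeck}. The set $\mathcal O_k$ is open and dense among smooth metrics, and the map
\[
\pi_k\colon\mathcal O_k\to\mathbb PC^\infty(M),\qquad g\mapsto[u_k(g)],
\]
is continuous and open. By Theorems~\ref{thmA} and~\ref{thmB}, its image is
\[
\mathcal U_k=\big\{[u]:u\text{ is Morse, satisfies \eqref{H}, has $0$ as a regular value, and }\kappa(u)\le k\big\}.
\]
When $b_1(M)=0$, the last condition is simply $\nu(u)\le k+1$. We obtain a necessary and sufficient form of the genericity theorem of \cite{ADLT}.

\begin{corollary}[Generic properties of the $k$-th eigenfunction]
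Let $D\subset\mathbb PC^\infty(M)$. The set of metrics for which $\lambda_k$ is simple and $[u_k(g)]\in D$ is residual if and only if $D\cap\mathcal U_k$ is residual in $\mathcal U_k$.
\end{corollary}

\begin{proof}
The map $\pi_k$ is a continuous open surjection between the Polish spaces $\mathcal O_k$ and $\mathcal U_k$. Preimages of meager sets are therefore meager, which gives one implication. Conversely, suppose that $\pi_k^{-1}(D)$ contains a dense $G_\delta$ set $\mathcal R$. Then $\pi_k(\mathcal R)$ is analytic, so it has the Baire property \cite[Theorem 21.6]{Kechris}. It is not meager in any nonempty open subset of $\mathcal U_k$, since otherwise $\mathcal R$ would be meager in a nonempty open subset of $\mathcal O_k$. Hence it is residual in $\mathcal U_k$.
\end{proof}

\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:ode}}
At $s=0$ the equation reads $G(0,y,a(0,y))=0$. By the implicit function theorem this determines $a(0,y)=a_0(y)$ for $y$ near $y_0$, and $a_0(y)=0$ whenever $G(0,y,0)=0$. Put $\beta(y)=\partial_aG(0,y,a_0(y))$, and fix an integer $m\ge1$ with $m>\beta(y_0)+1$.

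For $1\le j\le m$, the coefficient of $s^j$ in the equation expresses $(j-\beta(y))\,a_j(y)$ as a smooth function of $y,a_0,\dots,a_{j-1}$. Since $j\neq\beta(y)$, this determines the Taylor polynomial $P=\sum_{j\le m}a_j(y)s^j$ of any smooth solution. Writing $a=P+s^mb$ with $b(0,y)=0$, the equation becomes
\[
s\,\partial_sb+(m-\beta(y))\,b=s\,H(s,y,b),
\]
where $H$ is smooth near $(0,y_0,0)$. For bounded $b$ this is equivalent to
\begin{equation}\label{integral}
b(s,y)=s\int_0^1\sigma^{m-\beta(y)}\,H\big(\sigma s,y,b(\sigma s,y)\big)\,d\sigma.
\end{equation}

We regard $(s,y)$ as a parameter and consider, for $B\in C[0,1]$, the equation
\[
B(\tau)=\tau s\int_0^1\sigma^{m-\beta(y)}\,H\big(\sigma\tau s,y,B(\sigma\tau)\big)\,d\sigma.
\]
Its right side is a smooth function of $(B,s,y)$ near $(0,0,y_0)$, with values in $C[0,1]$, and it vanishes identically for $s=0$. The implicit function theorem gives a unique small solution $B(\,\cdot\,;s,y)$, which depends smoothly on $(s,y)$. Uniqueness implies $B(\tau;s,y)=B(1;\tau s,y)$. Hence $b(s,y)=B(1;s,y)$ is a smooth solution of \eqref{integral}. Any other small solution $\tilde b$ of \eqref{integral} gives a solution $\tau\mapsto\tilde b(\tau s,y)$ of the equation for $B$, and so it coincides with $b$.\qed

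\end{document}
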